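\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ncl}{ncl}
\DeclareMathOperator{\pr}{pr}

\title{The ring of integers of a Galois number field over its associated order:\\ local freeness at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

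\begin{document}
\maketitle

\begin{abstract}
Let $p$ be an odd prime. We determine all finite Galois extensions of $\Q_p$ whose ring of integers is free over its associated order, and all Galois number fields whose ring of integers is locally free at $p$ over its associated order. No assumption is made on the degree or on the Galois group. In both settings projectivity is equivalent to freeness, and it forces the extension either to be weakly ramified or to have cyclic wild inertia.
\end{abstract}

\noindent\textbf{\textit{MSC---}} 11R33, 11S15, 20C11.

\section{Introduction}

By the normal basis theorem, a finite Galois extension $F/F_0$ with group $\Gamma$ is free of rank one over $F_0[\Gamma]$. For number fields and $p$-adic fields one asks for an integral version of this fact. Noether's theorem says that $\cO_F$ is locally free over $\cO_{F_0}[\Gamma]$ exactly when the ramification is tame. In general, the only order over which $\cO_F$ can be locally free is the associated order
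$$\fA_{F/F_0}=\{\lambda\in F_0[\Gamma]\mid\lambda\cO_F\subseteq\cO_F\}.$$
Leopoldt \cite{Leo} proved that $\cO_F$ is $\fA_{F/\Q}$-free whenever $F/\Q$ is abelian. For non-abelian fields even local freeness can fail \cite{Ber79}, so the first problem in extending his theorem is to decide when local freeness holds. Over $\Q_p$, the main positive results are the following.

\begin{teo}[Leopoldt, Lettl, Berg\'e, Jaulent, Johnston]\label{known}
Let $F/\Q_p$ be a finite Galois extension with group $\Gamma$. Then $\cO_F$ is $\fA_{F/\Q_p}$-free in each of these cases.
\begin{itemize}
\item[(1)] $\Gamma$ is abelian \cite{Leo,Let}.
\item[(2)] $\Gamma\cong C_p\rtimes C_n$ with $C_n$ acting faithfully \cite{Ber72,Jau}.
\item[(3)] $F/\Q_p$ is weakly ramified, that is, its second ramification group is trivial \cite{Joh}.
\end{itemize}
\end{teo}

Necessary and sufficient conditions have been found for particular families. Over absolutely unramified fields, Berg\'e studied extensions with cyclic inertia group \cite{Ber78} and dihedral extensions \cite{Ber79}, and Burns studied ideals in abelian extensions \cite{Bur91}. For odd $p$, Burns also classified the abelian extensions of $p$-adic fields having an ideal that is free over its associated order in $\Q_p[\Gamma]$ \cite{Bur00}. Ferri \cite{Fer} settled the number fields with group $A_4$, $S_4$ or $A_5$. Over ramified base fields there are Bondarko's results on abelian $p$-extensions \cite{Bon} and the criteria given by scaffolds \cite{BCE}. In degree $p$, the continued fraction criterion of Bertrandias, Bertrandias and Ferton \cite{BBF} was carried over to Hopf-Galois extensions by Gil-Mu\~noz \cite{Gil22,Gil24}; see \cite{Gil26} for ideals.

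For the degree $p$ extensions considered in \cite{Gil22}, freeness always holds when the base field is $\Q_p$. Here we keep that base field and consider Galois extensions of arbitrary degree. Let $p$ be an odd prime and let $F$ be a finite Galois extension of $\Q_p$ or of $\Q$, with group $\Gamma$. We write $G=G_0$ for the inertia group of a prime above $p$, $P=G_1$ for its wild inertia group and $r=[G:P]$. If $P\neq1$, we write $b$ for the smallest positive ramification jump, so that $P=G_b\neq G_{b+1}$.

\begin{teo}\label{local}
Let $p$ be odd and let $F/\Q_p$ be a finite Galois extension. Then $\cO_F$ is $\fA_{F/\Q_p}$-free if and only if it is $\fA_{F/\Q_p}$-projective, and this happens if and only if at least one of the following holds.
\begin{itemize}
\item[(1)] $G_2=1$.
\item[(2)] $|P|=p$ and $r$ divides $p-1$.
\item[(3)] $G$ is cyclic and $r<p$.
\item[(4)] $P\neq1$ and $p$ divides $b$.
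\end{itemize}
\end{teo}

Condition (4) is maximal ramification: it means that $b=\frac{pr}{p-1}$, and it implies that $P$ is cyclic.

For a number field, freeness for a completion is not sufficient for local freeness, because the position of $G$ inside $\Gamma$ also matters. We write $\ncl(H)$ for the normal closure in $\Gamma$ of a subgroup $H$.

\begin{teo}\label{global}
Let $F/\Q$ be a finite Galois extension and let $p$ be an odd prime that is wildly ramified in $F$. Then $\Z_p\otimes\cO_F$ is free over $\Z_p\otimes\fA_{F/\Q}$ if and only if it is projective, and this happens if and only if at least one of the following holds.
\begin{itemize}
\item[(1)] $G_2=1$, and $G$ contains the normalizer in $\ncl(G)$ of every non-trivial subgroup of $P$.
\item[(2)] $|P|=p$, $r$ divides $p-1$, $P$ is self-normalizing in $\ncl(P)$, and the image of $G$ in $\Gamma/\ncl(P)$ is central.
\item[(3)] Condition (3) or (4) of Theorem \ref{local} holds, and every subgroup $H$ of $P$ is self-normalizing in $\ncl(H)$.
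\end{itemize}
\end{teo}

The group-theoretic condition in (1) says that $G$ is either normal in $\Gamma$ or strongly $p$-embedded in $\ncl(G)$. Together with Noether's theorem, Theorem \ref{global} decides local freeness for every Galois number field that is tamely ramified at $2$, and in particular for every one of odd degree.

The main difficulty is the necessity of the conditions in Theorem \ref{local}. The associated order of a general extension is not known explicitly, and it is not clear in advance that freeness passes to subfields. In Section \ref{tools} we extract two consequences of projectivity that can be tested in subfields. The first is a Frobenius-semilinear operator on the ring of integers which commutes with inertia. The second is that, in suitable subfields, all trace ideals lie close to powers of $p$. In Section \ref{necessity} these rule out every extension outside the list. We determine the module structure for the extensions in the list in Section \ref{structure}, finish both proofs in Section \ref{freeness}, and give applications in Section \ref{consequences}.

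The prime $2$ is not treated here, and neither is the class of $\cO_F$ in the locally free class group of $\fA_{F/\Q}$.

\section{Preliminaries}

\subsection{Passage to the inertia group}

We prove both theorems together. Put $\Lambda=\Z_p[\Gamma]$, and let $\cO$ be $\cO_F$ in the local case and $\Z_p\otimes\cO_F$ in the global one. For a finite group $H$, put $T_H=\sum_{h\in H}h$ and $e_H=T_H/|H|$.

Let $k=\overline{\F}_p$, let $W$ be its ring of Witt vectors and let $K=W[1/p]$. The Frobenius automorphism $\varphi$ acts on group algebras over $K$ and $k$ through the coefficients. Let $\widehat F$ be the completion of $F$ at the chosen prime and let $L=K\widehat F$. Then $L/K$ is Galois with group $G$, it has the same ramification groups as $\widehat F/\Q_p$, and
\begin{equation}\label{induced}
W\otimes_{\Z_p}\cO\cong\Ind_G^\Gamma\cO_L.
\end{equation}

We use the following standard facts about lattices over $\Z_p[\Gamma]$ and $W[\Gamma]$ (see \cite{CR}). The Krull-Schmidt theorem holds. A projective lattice is determined by its character. A short exact sequence of lattices whose first term is projective splits. Two $\Lambda$-lattices that become isomorphic over $W$ are isomorphic (Noether-Deuring).

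\subsection{Ramification and traces}

For a finite extension $E$ of $K$, we write $\fp_E$ for the maximal ideal, $v_E$ for the normalized valuation, and $e(E)=[E:K]$. An \emph{ideal} of $E$ is a non-zero fractional ideal. Jumps are in the lower numbering unless stated otherwise. If $E'/E$ is a Galois $p$-extension of degree $q$ with a single jump $t$, its different has exponent $(q-1)(t+1)$. Hence, by \cite[III, Proposition 7]{Ser},
\begin{equation}\label{trace}
\Tr_{E'/E}(\fp_{E'}^h)=\fp_E^{\lceil(h+(q-1)t)/q\rceil},\qquad \fp_{E'}^h\cap E=\fp_E^{\lceil h/q\rceil}.
\end{equation}

Write $G=P\rtimes C$ with $C$ cyclic of order $r$, and let $M=L^P=K(\pi_M)$, where $\pi_M^r=p$. A field between $M$ and $L$ will be called \emph{normal} if it is Galois over $K$. A \emph{minimal step} is a non-trivial extension $E'/E$ of normal fields with no other normal field in between. We need the following facts from \cite[Chapter IV]{Ser} and \cite[Chapter III, \S2]{FV}.

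\begin{itemize}
\item[(R1)] The jumps of a Galois $p$-extension are congruent to each other mod $p$. The smallest jump does not decrease on passing to a subgroup or a quotient. If there is a single jump, the group is elementary abelian and all its non-trivial subquotients have that same jump.
\item[(R2)] If $E'/E$ has a single jump $t$, then $t\leq\frac{pe(E)}{p-1}$, with equality if and only if $p\mid t$. In the case of equality, $[E':E]=p$.
\item[(R3)] If $E'/E$ has degree $p$, jump $t$ and group $\langle\sigma\rangle$, then $v_{E'}((\sigma-1)x)\geq v_{E'}(x)+t$, with equality when $p\nmid v_{E'}(x)$.
\end{itemize}

For the last assertion of (R2), recall that in the case of equality $E$ contains the $p$-th roots of unity, and every subextension of degree $p$ is generated by a $p$-th root of a uniformizer. A non-cyclic subgroup of $E^*/E^{*p}$, however, contains the class of a unit that is not a $p$-th power. Applying (R1) and (R2) to the Frattini quotient of $P$, we see that $p\mid b$ implies that $b=\frac{pr}{p-1}$ and that $P$ is cyclic.

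If $E$ is normal, $C$ acts on $\fp_E/\fp_E^2$ by a faithful character $\chi_E$, and $\chi:=\chi_M=\chi_E^{[E:M]}$. We lift these characters to $W^*$. For $i\in\Z/r\Z$, let $\ep_i\in W[C]$ be the idempotent of $\chi^i$, so that $\varphi(\ep_i)=\ep_{pi}$. If $[E:M]\equiv1\pmod r$, then $\ep_i$ acts on $\fp_E^h/\fp_E^{h+1}$ as $1$ when $h\equiv i\pmod r$ and as $0$ otherwise.

\begin{itemize}
\item[(R4)] A minimal step $E'/E$ has a single jump, and its group is central in $\Gal(E'/M)$. If an extension $E'/E$ of normal fields has a single jump $t$, then its group is isomorphic to an additive subgroup of $k$ on which $C$ acts through $\chi_{E'}^t$.
\end{itemize}

In particular, $C$ acts trivially on this group if and only if $r\mid t$. If $[E':E]=p$, then $r\mid(p-1)t$. If $r\mid p-1$, every minimal step has degree $p$.

\subsection{Two lemmas on Frobenius stability}

\begin{lema}\label{interval}
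Let $2\leq m\leq r-1$. If multiplication by $u\in(\Z/r\Z)^*$ preserves $\{0,1,\dots,m-1\}$, then $u=1$.
\end{lema}
\begin{proof}
The only element $x$ of the set such that $x-1$ lies outside it is $0$. Hence the same is true with $x-u$ in place of $x-1$. Now $u$ belongs to the set, so $1\leq u\leq m-1$. Taking $x=u-1$ gives $u=1$.
\end{proof}

Let $E/E_0$ be a Galois $p$-extension of finite extensions of $K$, with group $V$ and single jump $1$. Then every uniformizer of $E$ is a free generator of $\fp_E$ over $\cO_{E_0}[V]$ (see \cite[\S5]{Joh}). For $1\leq d\leq|V|$, the annihilator $\fa_d\subseteq k[V]$ of $\fp_E/\fp_E^{1+d}$ therefore has codimension $d$.

\begin{lema}\label{irrational}
If $V\cong C_p\times C_p$ and $2\leq d\leq p^2-p$, then $\varphi(\fa_d)\neq\fa_d$.
\end{lema}
\begin{proof}
Write $V=\langle\sigma,\tau\rangle$, $x=\sigma-1$ and $\fp=\fp_E=(\pi)$. By (R3), $\fp/\fp^{1+p}$ is free of rank one over $k[x]/(x^p)$. Thus $\tau-1$ acts on it as a polynomial $g(x)=cx+\cdots$. We have $c\notin\F_p$, because $\gamma\mapsto(\gamma\pi-\pi)/\pi^2$ embeds $V$ in $k$. Put $y=\tau-1-g(x)$, so that $k[V]=k[x,y]/(x^p,y^p)$.

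Since $(\gamma\pi/\pi)^p\in1+\fp^p$ for $\gamma\in V$, multiplication by $\pi^{pi}$ is a $k[V]$-isomorphism from $\fp/\fp^{1+p}$ to $\fp^{1+pi}/\fp^{1+p(i+1)}$. Hence $y$ kills all these quotients. Writing $d=pi+j$ with $0\leq j<p$, we get $(y^{i+1},y^ix^j)\subseteq\fa_d$. Both ideals have codimension $d$, so they are equal.

Filter $k[V]$ by the powers of its augmentation ideal $\mathfrak m$. The initial forms of least degree of elements of $\fa_d$ are spanned by $y^i$ if $j=0$, by $y^{i+1}$ and $y^ix$ if $j=1$, and by $y^{i+1}$ if $j\geq2$. Their degree is less than $p$, so we may view them in the symmetric algebra of $\mathfrak m/\mathfrak m^2$. As $d\geq2$, their greatest common divisor is a positive power of $(\tau-1)-c(\sigma-1)$. If $\fa_d$ were $\varphi$-stable, the line spanned by this form would be too, and then $c^p=c$.
\end{proof}

\section{Extensions with projective ring of integers}\label{tools}

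\subsection{The Frobenius operator}

The following reduction is of the kind used by Berg\'e \cite{Ber79} to compare a lattice with its induced lattice. It leads to orders defined over $\Z_p$, which for abelian $G$ is the setting of \cite{Bur00}.

\begin{lema}\label{reduction}
If $\cO$ is projective over its associated order $\fA\subseteq\Q_p[\Gamma]$, then $\cO_L$ is projective over a $W$-order $A$ in $K[G]$ with $W[G]\subseteq A$ and $\varphi(A)=A$.
\end{lema}
\begin{proof}
Let $\pr\colon K[\Gamma]\to K[G]$ delete the coefficients outside $G$. By \eqref{induced}, $\pr(W\otimes\fA)$ preserves $\cO_L$. The ring $A$ that it generates is thus a $\varphi$-stable order. Take a dual basis $x=\sum_i\lambda_i(x)y_i$ of $\Ind_G^\Gamma\cO_L$ over $W\otimes\fA$. Write $y_i=\sum_ggy_{i,g}$, where $g$ runs through representatives of $\Gamma/G$ and $y_{i,g}\in\cO_L$. For $x\in\cO_L$ we obtain
$$x=\sum_{i,g}\pr(\lambda_i(x)g)\,y_{i,g}.$$
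The maps $x\mapsto\pr(\lambda_i(x)g)\in A$ are $W[G]$-linear, hence $A$-linear. So this is a dual basis over $A$.
\end{proof}

\emph{Until the end of Section \ref{necessity} we assume that such an order $A$ exists.} For a normal field $E=L^H$, let $A_E$ be the image of $A$ in $K[G/H]$ and put
$$J_E=\Tr_{L/E}(\cO_L).$$
This ideal is isomorphic to $e_H\cO_L$, so it is projective over $A_E$.

\begin{pro}\label{frobenius}
There is a $\varphi$-semilinear $G$-equivariant map $\Phi\colon\cO_L\to\cO_L$ that is bijective on $\cO_M$.
\end{pro}
\begin{proof}
The order $A_M$ is the maximal order $W[C]$. Hence $J_M=A_MT_P\theta$ for some $\theta\in\cO_L$. Define $\alpha\colon A\to\cO_L$ by $\alpha(a)=a\theta$. By projectivity there is an $A$-linear map $\beta\colon\cO_L\to A$ with $T_P\alpha\beta=T_P$. After tensoring with $K$, the maps $\alpha$ and $\beta$ are mutually inverse between $K[G]^P$ and $M$. So they are mutually inverse between $A^P$ and $\cO_M$, and we can take $\Phi=\alpha\varphi\beta$.
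\end{proof}

The map $\Phi$ commutes with every subgroup of $G$, normal or not. Thus it preserves any ideal obtained from $\cO_L$ by successively taking traces and intersections with subfields.

\begin{coro}\label{frobcor}
If $r\nmid p-1$ and $2\leq m\leq r-1$, then $\Phi$ does not preserve $\fp_M^m$.
\end{coro}
\begin{proof}
Otherwise $\Phi$ induces a bijection of $\cO_M/\fp_M^m$ taking the $\ep_i$-part onto the $\ep_{pi}$-part. This contradicts Lemma \ref{interval}.
\end{proof}

\subsection{Stable ideals}

\begin{defi}
An ideal $I$ of a normal field $E$ is \emph{stable} if it is preserved by $A_E$ and by all $W[G]$-endomorphisms of $J_E$, extended linearly to $E$. For any ideal $I$ of $E$, we put
$$S(I)=\{i\in\Z/r\Z\mid\ep_i\Tr_{E/M}(I)\neq\ep_i(I\cap M)\}.$$
\end{defi}

If $I\cap M=\fp_M^s$ and $\Tr_{E/M}(I)=\fp_M^{s'}$, then $S(I)$ consists of the classes of $s,\dots,s'-1$.

If $E\subseteq E'$ are normal, then $\Tr_{E'/E}(\cO_{E'})$ is stable. Indeed, it is clearly an $A$-module. Moreover, any endomorphism of $J_E$ lifts through $\Tr_{L/E}$ to an endomorphism of $\cO_L$, by projectivity. The lift commutes with traces, so it extends the given map and preserves $\Tr_{E'/E}(\cO_{E'})$.

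\begin{lema}\label{stable}
Let $E$ be normal, and put $V=\Gal(E/M)$, $T=T_V$ and $J=J_E$.
\begin{itemize}
\item[(1)] $i\in S(J)$ if and only if $p^{-1}T\ep_i\in A_E$.
\item[(2)] If $I$ is stable and $i\notin S(I)$, then $\ep_iI=p^n\ep_iJ$ for some $n\in\Z$.
\item[(3)] If $i\notin S(J)$, every element of $\ep_iJ$ killed by $T$ belongs to $\sum_{\sigma\in V}(\sigma-1)J$.
\end{itemize}
\end{lema}
\begin{proof}
(1) The equality $J^V=A_E^VJ$ holds for free modules, hence for the projective module $J$. The statement follows because $\ep_iA_E^V=Wp^{-n}T\ep_i$ for some $n\geq0$.

(2) Since $A_E$ preserves $I$, part (1) gives $i\notin S(J)$. Multiplying $I$ by a power of $p$, we may assume that
\begin{equation}\label{four}
\ep_i(I\cap M)=\ep_iTI=\ep_iTJ=\ep_i(J\cap M).
\end{equation}
Suppose first that $I\subseteq J$. Choose $\theta\in\ep_iI$ with $T\theta\notin pJ$, and a $W$-linear map $\lambda\colon J\to W$ with $\lambda=\lambda\ep_i$ and $\lambda(T\theta)=1$. For $y\in\ep_iJ$, the map
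$$x\longmapsto\sum_{\sigma\in V}\lambda(\sigma^{-1}x)\,\sigma y$$
is an endomorphism of $J$ commuting with $V$ and $C$. It sends $\theta$ to $uy$, where $u\in W[V]$ has augmentation $1$ and is therefore a unit. By stability $uy\in I$, so $y\in I$. Hence $\ep_iI=\ep_iJ$.

If $J\subseteq I$, apply this argument to the duals $I^*\subseteq J^*$ for the trace form of $E/K$. The ideal $I^*$ is preserved by the endomorphisms of $J^*$. Duality exchanges traces and intersections with $M$, so \eqref{four} holds for the duals with $-i$ in place of $i$.

(3) Put $\overline G=\Gal(E/K)$. The socle of $k[\overline G]\ep_i$ is $kT\ep_i$. Hence any $\overline G$-lattice in $K[\overline G]\ep_i$ strictly containing $W[\overline G]\ep_i$ contains $p^{-1}T\ep_i$. By (1), $A_E\ep_i=W[\overline G]\ep_i$. For $a\in A_E$ and $g\in\overline G$, the elements $\ep_iag$ and $ag\ep_i$ have the same coefficient of $1$. It follows that $\ep_iA_E=\ep_iW[\overline G]$ as well. The assertion is now clear for the module $A_E$, and it passes to summands of free modules.
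\end{proof}

\begin{pro}\label{position}
Let $E$ be normal. Assume that $E/M$ has degree $q\equiv1\pmod r$ and a single jump $t<\min(r,p)$. Then, up to multiplication by powers of $p$, we have $J_E=\fp_E^h$ with $0\leq h\leq t$, and every stable ideal is $\fp_E^{h'}$ with $0\leq h'\leq2t$.
\end{pro}
\begin{proof}
Let $J=\fp_E^h$ be $J_E$ times a power of $p$, and let $I=\fp_E^{h'}$ be stable. By \eqref{trace}, $|S(I)|\leq t<r$. Choose $i\notin S(I)$. By Lemma \ref{stable}, we can rescale either one of the two ideals so that $\ep_iI=\ep_iJ$. Then $|h-h'|<r$. For any other $j\notin S(I)$, the lattices $\ep_jI$ and $\ep_jJ$ are proportional, have rank $q>1$, and differ by length at most $1$. So they are equal too. Therefore
\begin{equation}\label{between}
\min(h,h')\leq s<\max(h,h')\quad\Longrightarrow\quad s\bmod r\in S(I).
\end{equation}

Take first $I=\cO_E$, for which $S(I)=\{0,\dots,t-1\}$. This set contains neither $-1$ nor $t$, so $0\leq h\leq t$. Keeping this $h$, for general $I$ we get $|h-h'|\leq t$, whence $-t\leq h'\leq2t$. If $h'<0$, then $S(I)\subseteq\{0,\dots,t-1\}$ by \eqref{trace}, and $s=-1$ violates \eqref{between}.
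\end{proof}

\section{Restrictions on the ramification}\label{necessity}

\subsection{Minimal steps when $r\nmid p-1$}

\begin{pro}\label{firststep}
Assume that $r\nmid p-1$, and let $E/M$ be a minimal step with jump $t\geq2$. Then $[E:M]=p$, and either $t=r<p$ or $t=\frac{pr}{p-1}$.
\end{pro}
\begin{proof}
Take $M\subset E_1\subseteq E$ with $[E_1:M]=p$. Then $\Tr_{E_1/M}(\cO_{E_1})=\fp_M^m$ with $m=\lceil(p-1)t/p\rceil$, and $2\leq m\leq r$ by (R2). Corollary \ref{frobcor} gives $m=r$. Note that if $r\leq p$, then $r<p-1$, so $t<p$ by (R2) and $t=m=r$.

Suppose that $E\neq E_1$, and take $E_1\subset E_2\subseteq E$ with $[E_2:E_1]=p$. Then
$$\Tr_{E_2/E_1}(\cO_{E_2})\cap M=\fp_M^{\lceil r/p\rceil},$$
and Corollary \ref{frobcor} forces $r\leq p$. Hence $t=r$ and $C$ acts trivially on $\Gal(E/M)$, which contradicts minimality.

Thus $[E:M]=p$. By (R4), $r$ divides $pr-(p-1)t$, and this integer lies in $[0,p)$ because $m=r$. Either it is zero or $r<p$.
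\end{proof}

\subsection{The case where $G_1/G_2$ is not cyclic}

\begin{pro}\label{weak}
If $G_1/G_2$ is not cyclic, then $G_2=1$.
\end{pro}
\begin{proof}
Let $E=L^{G_2}$, so that $E/M$ has single jump $1$ and degree $q\geq p^2$. Suppose that there is a minimal step $E'/E$, and let $t$ be its jump. By (R1), $t>1$ and $t\equiv1\pmod p$. By \eqref{trace}, $\Tr_{E'/E}(\cO_{E'})=\fp_E^m$ with $p\leq m\leq t$. If $[E':E]=p$, then
\begin{equation}\label{pm}
pm=(p-1)t+1.
\end{equation}

\emph{Assume that $r\geq2$.} By (R4), $C$ acts freely on the non-trivial elements of $\Gal(E/M)$, so $q\equiv1\pmod r$. The ideal $\fp_E^m$ is stable and $m\geq3$. Hence Proposition \ref{position} gives $m\geq e(E)=qr$.

If $[E':E]=p$, then $m=qr$ by (R2). Since $r\mid(p-1)t$, this contradicts \eqref{pm}.

If $[E':E]>p$, then $r\nmid p-1$, and in particular $r\geq3$. Choose $E\subset E_1\subset E_2\subseteq E'$ with $[E_1:E]=[E_2:E_1]=p$. The map $\Phi$ preserves
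$$\Tr_{E_2/E_1}(\cO_{E_2})\cap E=\fp_E^n,\qquad n=\lceil(p-1)t/p^2\rceil.$$
From $t\geq qr$ and (R2) we get $2\leq n\leq qr/p$. Corollary \ref{frobcor}, applied to $\fp_E^n\cap M$, gives $n\leq q$. But then $\Tr_{E/M}(\fp_E^n)=\fp_M^2$, which contradicts the same corollary.

\medskip
\emph{Assume that $r=1$.} Now $M=K$ and $[E':E]=p$. We claim that $t\leq q+1$. Otherwise $q+2\leq t\leq2q$ by (R2). For the proof of the claim, replace $K$, $E$, $E'$ by the corresponding subfields of $\widehat F$, which have finite residue field.

By \eqref{trace}, $\fp_E^t$ and $\fp_E^{t+1}$ have the same trace to $K$. The ideal $\fp_E^{q+1}=p\fp_E$ is free over the group ring of $\Gal(E/K)$, so its elements of trace zero are sums of elements $(\sigma-1)x$ with $x\in\fp_E^{q+1}$. Thus
$$\fp_E^t\subseteq\fp_E^{t+1}+\sum_{\sigma}(\sigma-1)\fp_E^{q+1}.$$
Put $U^j=1+\fp_E^j$. As $t+1\leq2(q+1)$, the Galois modules $\fp_E^{q+1}/\fp_E^{t+1}$ and $U^{q+1}/U^{t+1}$ are isomorphic. So $U^t$ lies in the group generated by $U^{t+1}$ and the elements $\sigma(u)/u$. The reciprocity map of $E'/E$ kills $U^{t+1}$. It also kills every $\sigma(u)/u$, because $\Gal(E'/E)$ is central in $\Gal(E'/K)$. But it does not kill $U^t$ (see \cite[XV, \S2]{Ser}). This proves the claim.

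We return to the original fields. By \eqref{pm}, the integer $d_0=m-1$ satisfies $2\leq d_0\leq q-q/p$. Let $j\geq0$ be minimal such that $\lceil d_0/p^j\rceil\leq p$ or $q/p^j=p^2$, and put $d=\lceil d_0/p^j\rceil$. Then $2\leq d\leq p^2-p$. Choose $K\subset E_1\subseteq E$ with $[E:E_1]=p^j$, and write $\fp=\fp_{E_1}=(\pi)$. By \eqref{trace}, $\Tr_{E'/E_1}(\cO_{E'})=\fp^{1+d}$. Hence $\Phi$ acts on
$$\cO_{E_1}/(W+\fp^{1+d})\cong\fp/\fp^{1+d}.$$
The element $\Tr_{E_1/K}(\Phi\pi)=\Phi(\Tr_{E_1/K}\pi)$ has valuation $1$, whereas $\Tr_{E_1/K}(W+\fp^2)\subseteq p^2W$. Thus $\Phi\pi$ generates this module, as does $\pi$. It follows that its annihilator in $k[\Gal(E_1/K)]$ is $\varphi$-stable. So is the intersection of this annihilator with $k[V]$, for any subgroup $V$ of order $p^2$. This contradicts Lemma \ref{irrational}.
\end{proof}

\subsection{The case $r\mid p-1$ and $b<r$}

\begin{pro}\label{small}
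If $r\mid p-1$, $|P|>p$ and $b<r$, then $G_1/G_2$ is not cyclic.
\end{pro}
\begin{proof}
Choose a minimal step $E/M$ with jump $b$, and a minimal step $E'/E$. Both have degree $p$, and by (R1) the second has jump $b+pj$ with $j\geq0$. Then $\Tr_{E'/E}(\cO_{E'})=\fp_E^m$, where $m=b+(p-1)j\leq pr$. By Proposition \ref{position}, either $m\leq2b$ or $m=pr$. Since $m\equiv b\pmod r$ and $0<b<r$, we get $m=b$. Hence $j=0$, and $E'/M$ has the single jump $b$. It remains to prove that $b=1$.

By Proposition \ref{position}, $J_{E'}=p^n\fp_{E'}^h$ with $0\leq h\leq b$. Taking traces gives $J_E=p^n\fp_E^b$, and so $S(J_E)=\{1,\dots,b-1\}$. This set does not contain the class of $b+1$. The ideals $\fp_E^{b+1}$ and $\fp_E^{b+2}$ have the same trace to $M$, so $\ep_{b+1}E$ contains an element of valuation $b+1$ and trace zero. By Lemma \ref{stable}(3) and (R3), this element lies in $\fp_E^{2b}$. Hence $b=1$.
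\end{proof}

\subsection{Two extensions of degree $p^2$}

\begin{pro}\label{abelian}
If $r\geq2$, there is no normal field $E$ such that $E/M$ has degree $p^2$ and single jump $r$.
\end{pro}
\begin{proof}
Suppose that $E$ exists. By (R4), $\Gal(E/K)=V\times C$ with $V\cong C_p\times C_p$. The extension $E^C/K$ has group $V$ and single jump $1$. Let $\fp=(\pi)$ be the maximal ideal of $E^C$. Writing $J_E=\fp_E^h$, we have
$$\ep_jJ_E=\pi_M^j\fp^{h_j},\qquad h_j=\lceil(h-jp^2)/r\rceil\qquad(j\in\Z).$$
Let $1\leq d_j\leq p^2$ satisfy $d_j\equiv h_j-1\pmod{p^2}$, and put $Y_j=p^{-1}\fp^{1+d_j}\cong\ep_jJ_E$. Then $\fp\subseteq Y_j\subseteq p^{-1}\fp$ and $T_VY_j=T_V\fp$. Also $A_E=\bigoplus_jA_j\ep_j$, where the $A_j$ are orders in $K[V]$ with $\varphi(A_j)=A_{pj}$, and $Y_j$ is projective over $A_j$. From $A_j\pi\subseteq p^{-1}\fp$ we get $pA_j\subseteq W[V]$.

We claim that $A_j$ is local. If not, it contains a sum of $s\geq1$ of the $p+1$ idempotents $e_U-e_V$ with $|U|=p$. The coefficient of $1$ in this sum is $s(p-1)/p^2$, so $s=p$ and the complementary idempotent is some $e_U$. Then $Y_j^U/T_UY_j$ has length $p$, whereas its length is at most $1$ by \eqref{trace}. This proves the claim.

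Hence $Y_j=A_j\theta$ for some $\theta$. Write $\pi=a\theta$. Comparing traces shows that the augmentation of $a$ is a unit, so $a$ is a unit and $Y_j=A_j\pi$. Therefore $pA_j$ is the inverse image of $\fa_{d_j}$ in $W[V]$, and $\varphi(\fa_{d_j})=\fa_{d_{pj}}$. Comparing codimensions, we find that every $\fa_{d_j}$ is $\varphi$-stable.

However, $h_j$ decreases to $-\infty$ in steps of size at most $(p^2+1)/2$, and the interval $[2,p^2-p]$ contains $p^2-p-1\geq(p^2+1)/2$ integers. So some $d_j$ lies in this interval, contradicting Lemma \ref{irrational}.
\end{proof}

\begin{pro}\label{mixed}
If $r=p-1$, there are no minimal steps $E_1/M$ and $E_2/M$ with respective jumps $p-1$ and $p$.
\end{pro}
\begin{proof}
Suppose that both exist. Put $E=E_1E_2$, $H=\Gal(E/E_1)$, $Z=\Gal(E/E_2)$ and $V=H\times Z$. The jumps of $H$ and $Z$ are $2p-1$ and $p-1$. Write $J=J_E=\fp_E^h$ and $c=\lceil(h+1)/p\rceil$. By \eqref{trace},
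$$J_{E_1}=\fp_{E_1}^{2p-3+c},\qquad J_{E_2}=\fp_{E_2}^{p-2+c},\qquad J\cap E_s\subseteq\fp_{E_s}^{c-1}\quad(s=1,2).$$
In particular, the $\ep_i$-parts of $J^H/T_HJ$ and $J^Z/T_ZJ$ have lengths at most $2$ and $1$, respectively.

By (R4), $C$ acts trivially on $Z$ and faithfully on $H$. It therefore permutes transitively the other $p-1$ subgroups of order $p$ of $V$. The primitive idempotents of $K[V]^C$ are thus
$$e_V,\qquad\eta_H=e_H-e_V,\qquad\eta_Z=e_Z-e_V,\qquad\eta=1-e_V-\eta_H-\eta_Z.$$
We have $\ep_iA_E\ep_i=A_i\ep_i$ for an order $A_i$ in $K[V]^C$. Let $f_i$ be the primitive idempotent of $A_i$ with $f_ie_V\neq0$. For $U\in\{H,Z\}$, its image in $e_UA_i$ is still primitive. By Lemma \ref{stable}(1),
\begin{equation}\label{idem}
f_i\eta_U=0\iff e_V\in e_UA_i\iff i\in S(J_{E^U}).
\end{equation}
By \eqref{trace}, $S(I)=\Z/r\Z$ for every ideal $I$ of $E_2$. Hence $f_i\eta_Z=0$ for all $i$.

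If $f_i\eta_H\neq0$, then $f_i=e_H$ or $f_i=1-\eta_Z$. In the first case, the $\ep_i$-part of $J^H/T_HJ$ has length $p>2$. In the second, $\eta_Z\ep_iJ$ is a summand of $\ep_iJ$ of rank $p-1$ on which $Z$ acts trivially. Then the $\ep_i$-part of $J^Z/T_ZJ$ has length at least $p-1>1$. Both cases are impossible. So $f_i\in\{e_V,e_V+\eta\}$ for all $i$, and $S(J_{E_1})=\Z/r\Z$ by \eqref{idem}.

By \eqref{trace}, the set $S(\fp_{E_1}^s)$ has $p-1$ elements only if $p\mid s$. Hence $c=3+pn$ for some $n\in\Z$, and
$$e_ZJ=p^{-1}\fp_{E_2}^{p+1+pn},\qquad J\cap E_2\subseteq\fp_{E_2}^{2+pn}.$$
Take $i\equiv n+2\equiv p+1+pn\pmod r$. If $f_i=e_V$, then $J$ contains $e_V\ep_iJ$, and hence the element $p^{-1}\pi_M^{n+2}$. Its valuation in $E_2$ is $2p+pn-p(p-1)\leq pn$, a contradiction.

If $f_i=e_V+\eta$, let $\sigma$ generate $H$. Then $(\sigma-1)e_Z\ep_i=(\sigma-1)(1-f_i)\ep_i\in A_E$. By (R3), $J\cap E_2$ contains an element of valuation $(p+1+pn)+p-p(p-1)\leq1+pn$, again a contradiction.
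\end{proof}

\subsection{The remaining possibilities}

\begin{teo}\label{list}
If $\cO$ is projective over its associated order, then one of the conditions of Theorem \ref{local} holds.
\end{teo}
\begin{proof}
By Lemma \ref{reduction}, the previous results apply. Assume that (1) and (2) fail. Then $G_1/G_2$ is cyclic, by Proposition \ref{weak}. We claim that every minimal step $E/M$ has degree $p$, and that its jump satisfies $t=r<p$ or $t=\frac{pr}{p-1}$.

Suppose that $r\nmid p-1$. If $t=1$, then $\Gal(E/M)$ is a quotient of $G_1/G_2$, so it has order $p$, contrary to (R4). Hence $t\geq2$ and Proposition \ref{firststep} applies. Suppose now that $r\mid p-1$. Then $|P|>p$, so $b\geq r$ by Proposition \ref{small}. Thus $r\leq t\leq r+\frac{r}{p-1}$, and the claim follows.

If $P$ is cyclic, the claim gives either $p\mid b$ or $b=r<p$. In the latter case $C$ acts trivially on $P/P^p$, hence on $P$, so $G$ is cyclic. Thus (4) or (3) holds.

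If $P$ is not cyclic, Maschke's theorem and the claim give a normal field $E$ with $\Gal(E/M)\cong C_p\times C_p$. If $E/M$ has a single jump, that jump is $r$ by (R2), and $r\geq2$ because $G_1/G_2$ is cyclic. This contradicts Proposition \ref{abelian}. Otherwise, the ramification subgroup of order $p$ and a $C$-stable complement define two minimal steps with different jumps. These must be $r<p$ and $\frac{pr}{p-1}$, so $r=p-1$. This contradicts Proposition \ref{mixed}.
\end{proof}

\section{The module structure of the ring of integers}\label{structure}

Assume that $P\neq1$ and that one of the conditions of Theorem \ref{local} holds. Under (2), either $b\leq r$ or $b=p$, and the second possibility is covered by (4). We therefore include the assumption $b\leq r$ in case (2), and in that case we put $\ep=\ep_0+\dots+\ep_{b-1}\in\Z_p[C]$. Define an order in $\Q_p[G]$ by
$$\fB=\begin{cases}
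\Z_p[G]+p^{-1}\Z_pT_G&\text{in case (1)},\\
\Z_p[G]+\Z_p[G]e_P\ep&\text{in case (2)},\\
\sum_{H\leq P}\Z_p[G]e_H&\text{in cases (3) and (4)}.
\end{cases}$$

\begin{pro}\label{model}
The $\Lambda$-lattice $\cO$ is isomorphic to $X=\Lambda\fB\cong\Ind_G^\Gamma\fB$.
\end{pro}

Case (1) is Johnston's theorem. Cases (2) and (3) are close to the computations of \cite{Jau} and \cite{Ber78}, and we include short proofs.

\begin{proof}
It is enough to work over $W$. Put $B=W\otimes\fB$. In the first three cases we show that $\cO_L\cong B$ and use \eqref{induced}.

\emph{Case (1).} By \cite[Theorem 1.2]{Joh}, the ring of integers of a wildly and weakly ramified extension is free over the order generated by the group ring and $\pi^{-1}T_{G_0}$, where $\pi$ is a uniformizer of the base. Apply this to $\widehat F/\widehat F^G$.

\emph{Case (2).} Let $P=\langle\sigma\rangle$. By \eqref{trace}, $T_P\fp_L^i=\fp_M^b$ for $0\leq i\leq b$. So for $0\leq i<b$ there is $y_i\in\ep_i\cO_L$ of valuation $i$ with $T_Py_i=0$. For $b\leq i<r$ there is $\theta_i\in\ep_i\cO_L$ with $T_P\theta_i=\pi_M^i$.

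The Herbrand quotient of $\cO_L$ is trivial, so $\widehat H^{-1}(P,\cO_L)$ has length $b$. Since $(\sigma-1)\cO_L\subseteq\fp_L^b$, the $y_i$ generate this group. Put
$$\theta=\sum_{i=0}^{b-1}(\pi_M^i+y_i)+\sum_{i=b}^{r-1}\theta_i.$$
Then $B\theta\subseteq\cO_L$, and $B\theta$ contains each of the elements $\pi_M^i$, $y_i$, $\theta_i$ appearing in this sum. Hence $T_PB\theta=T_P\cO_L$ and $\cO_L=B\theta+(\sigma-1)\cO_L$. By Nakayama's lemma, $\cO_L=B\theta$.

\emph{Cases (3) and (4).} Let $P=\langle\sigma\rangle$ have order $p^n$. Let $L_j$ be the subfield of degree $p^j$ over $M$, and let $t_j$ be the jump of $L_j/L_{j-1}$. In case (3), the Hasse-Arf theorem gives $t_j\geq r(1+p+\dots+p^{j-1})$. In case (4), $t_j=\frac{p^jr}{p-1}$ by (R1) and (R2). In both cases, \eqref{trace} gives $\Tr_{L_j/L_{j-1}}(\cO_{L_j})\subseteq p\cO_{L_{j-1}}$. So every $e_H$ with $H\leq P$ preserves $\cO_L$.

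Let $\eta_j$ be the primitive idempotent of $K[P]$ belonging to the characters of order $p^j$. Then
$$\cO_L=\bigoplus_{j=0}^nY_j,\qquad Y_j=\eta_j\cO_L,\qquad B=\bigoplus_{j=0}^n\eta_jW[G].$$
The lattice $Y_j$ is free of rank $r$ over the discrete valuation ring $\eta_jW[P]$. Let $y_j=\sum_in_{ij}\chi^i$ be the class, in the representation ring of $C$, of its reduction modulo the maximal ideal. Lifting a basis of eigenvectors gives
$$Y_j\cong\bigoplus_i(\eta_jW[G]\ep_i)^{n_{ij}}.$$
Let $\rho=\sum_i\chi^i$ be the regular class. Clearly $y_0=\rho$. In case (3), $C$ is central and each $\ep_iY_j$ has rank one. Thus $y_j=\rho$ for all $j$, and $\cO_L\cong B$.

In case (4) we show instead that the average of the Frobenius conjugates of $y_j$ is $\rho$. Fix $j\geq1$, and put $t=t_j$ and $\tau=\sigma^{p^{j-1}}$. Let $\psi$ be the character of $C$ on $P/P^p$, so that $\psi^{p-1}=1$, and put $\Psi=1+\psi+\dots+\psi^{p-2}$. The quotient $(\sigma-1)^sY_j/(\sigma-1)^{s+1}Y_j$ has class $y_j\psi^s$. Since $Y_j$ is free over $W[C]$, computing the class of $Y_j/pY_j$ gives $y_j\Psi=(p-1)\rho$. Consequently
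\begin{equation}\label{head}
[Y_j/(\tau-1)Y_j]=y_j\sum_{s=0}^{p^{j-1}-1}\psi^s=y_j+\frac{p^{j-1}-1}{p-1}\,y_j\Psi=y_j+(p^{j-1}-1)\rho.
\end{equation}

By \eqref{trace}, $e_{\langle\tau\rangle}$ preserves every ideal of $L_j$. Hence $Y_j/(Y_j\cap\fp_{L_j}^t)$ is a complement of $\cO_{L_{j-1}}/\fp_{L_{j-1}}^{t/p}$ in $\cO_{L_j}/\fp_{L_j}^t$. Its length is $t-t/p=p^{j-1}r$, which is also the length of $Y_j/(\tau-1)Y_j$. By (R3), the two quotients coincide. With $\lambda=\chi_{L_j}$, the class \eqref{head} therefore equals
$$\sum_{0\leq s<t}\lambda^s-\sum_{0\leq s<t/p}\lambda^{ps}.$$
Its Frobenius average is that of $\sum_{t/p\leq s<t}\lambda^s=p^{j-1}\rho$. So the average of $y_j$ is $\rho$.

Let $f$ be the order of $p$ mod $r$. We have shown that the sum of the twists of $\cO_L$ by $1,\varphi,\dots,\varphi^{f-1}$ is isomorphic to $B^f$. By \eqref{induced}, all these twists induce the same lattice $W\otimes\cO$. Hence $(W\otimes\cO)^f\cong(\Ind_G^\Gamma B)^f$, and the Krull-Schmidt theorem finishes the proof.
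\end{proof}

\section{Freeness over the associated order}\label{freeness}

It remains to decide when the explicit lattice $X$ of Proposition \ref{model} is free or projective over its associated order. In cases (3) and (4) of Theorem \ref{local}, this lattice is
$$X(\Gamma,P)=\sum_{H\leq P}\Lambda e_H=\Ind_P^\Gamma\mathfrak M,$$
where $\mathfrak M$ is the maximal order of $\Q_p[P]$. This definition makes sense for any cyclic $p$-subgroup $P$ of any finite group $\Gamma$.

\subsection{Sufficiency}

\begin{pro}\label{suff}
If one of the conditions of Theorem \ref{global} holds, then $X$ is isomorphic to an order in $\Q_p[\Gamma]$ containing $\Lambda$.
\end{pro}
\begin{proof}
Under condition (1), put $D=G$ and $\ep=1$. Under condition (2) we may assume that $b\leq r$, since otherwise (3) holds, and we put $D=P$. In both cases let $N=\ncl(D)$. Then
$$X=\Lambda+p^{-1}\Lambda T_D\ep\ \supseteq\ X':=\Lambda+p^{-1}\Lambda T_N\ep.$$
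The lattice $X'$ is an order, because $T_N\ep$ is central and $p$ divides $|N|$.

Suppose that a non-trivial subgroup $U\leq P$ fixes a coset $gD$ with $g\in N$. Then the abelian group $gPg^{-1}$ contains $U$, so it lies in $D$ by hypothesis. Thus $gPg^{-1}=P$, and $g\in D$. So $P$ acts freely on the non-trivial cosets in $N/D$. It follows that $P$ is a Sylow subgroup of $N$, and that $\F_p[N]T_D/\F_pT_N$ is free over $\F_p[P]$, hence projective over $\F_p[N]$. Inducing to $\Gamma$ and multiplying on the right by $\ep$, we find that $X/X'$ is a projective $\F_p[\Gamma]$-module.

Write $X/X'=Q/pQ$ with $Q$ projective over $\Lambda$. Lifting $Q\to X/X'$ to $X$ gives an exact sequence
$$0\longrightarrow pQ\longrightarrow X'\oplus Q\longrightarrow X\longrightarrow0.$$
This sequence splits, and cancelling $Q$ gives $X\cong X'$.

Under condition (3), we prove the statement for $X(\Gamma,P)$ by induction on $|P|$, the case $P=1$ being trivial. The use of blocks of defect zero below is in the spirit of the hybrid group rings in \cite{Fer}. Let $U\leq P$ have order $p$ and let $N=\ncl(U)$. Being self-normalizing, $U$ is a Sylow subgroup of $N$. By Burnside's transfer theorem, $N=R\rtimes U$, where $R$ is a normal subgroup of $\Gamma$ of order prime to $p$ and $C_R(U)=1$. Then
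$$X=(1-e_R)X\oplus(e_R-e_N)\Lambda\oplus X(\Gamma/N,P/U).$$

If $R\neq1$, then $RP$ is a Frobenius group with kernel $R$, so $(1-e_R)\Z_p[RP]$ is a product of blocks of defect zero. Thus $(1-e_R)X$ is induced from a projective $\Z_p[RP]$-lattice. Comparing characters, it is isomorphic to $(1-e_R)\Lambda$.

For $U\leq H\leq P$, the group $H$ is a Sylow subgroup of $\ncl(H)$, and Sylow normalizers map onto Sylow normalizers in a quotient. So the hypothesis passes to $(\Gamma/N,P/U)$, and the induction applies to the last summand.
\end{proof}

\subsection{Necessity}

\begin{lema}\label{tate}
Assume that $X$ is projective over an order $\fA\supseteq\Lambda$. Let $D$ be a subgroup of $\Gamma$ such that $X(d-1)\subseteq\Lambda$ for all $d\in D$, and let $N=\ncl(D)$. For every $U\leq N$, the normalizer of $U$ in $N$ acts trivially on $\widehat H^0(U,X)=X^U/T_UX$.
\end{lema}
\begin{proof}
Since $1\in X$, we have $\fA\subseteq X$. As $\fA$ is stable under conjugation by $\Gamma$, it follows that $\fA(n-1)\subseteq\Lambda$ for all $n\in N$. Thus the coefficients of an element of $\fA$ are constant mod $\Z_p$ on each coset of $N$, and $\fA=\Lambda+\fA^N$. Hence $\fA^U=T_U\Lambda+\fA^N$. This proves the assertion for the module $\fA$, and so for every projective $\fA$-module.
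\end{proof}

\begin{pro}\label{nec}
If $X$ is projective over an order $\fA\supseteq\Lambda$, then one of the conditions of Theorem \ref{global} holds.
\end{pro}
\begin{proof}
We follow the cases of Theorem \ref{local}. For $U\leq P$, Mackey's formula decomposes $\widehat H^0(U,X)$ into summands indexed by the $U$-orbits on $\Gamma/G$. The normalizer of $U$ permutes the summands as it permutes the orbits. The trivial coset contributes $\widehat H^0(U,\fB)$.

\emph{Case (1).} Apply Lemma \ref{tate} with $D=G$. For $U\neq1$ we have $\widehat H^0(U,\fB)=\F_p\neq0$. So the normalizer of $U$ in $\ncl(G)$ fixes the trivial coset, that is, it lies in $G$.

\emph{Case (2).} We may assume that $2\leq b<r$, since $b=1$ falls under (1) and $b=r$ under (3). Apply Lemma \ref{tate} with $D=U=P$. The module $\widehat H^0(P,\fB)=\bigoplus_{i<b}\chi^i$ is faithful for $G/P$. Hence $P$ is self-normalizing in $N=\ncl(P)$. As above, $N=R\rtimes P$ with $p\nmid|R|$, and $C$ embeds in $\Gamma/N$. From $X=\Lambda+\Lambda e_P\ep$ we obtain
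$$e_NX=\Lambda e_N,\qquad X^N=p\Lambda e_N+\Lambda e_N\ep.$$
By projectivity, $X^N=\fA^NX=\fA^Ne_NX=\fA^N$. Therefore $\F_p[\Gamma/N]\ep$ is a two-sided ideal, which means that $\ep\F_p[\Gamma/N](1-\ep)=0$. This space is dual to $(1-\ep)\F_p[\Gamma/N]\ep$ under the standard symmetric form. So $\ep$ is central in $\F_p[\Gamma/N]$.

The coefficient in $\ep$ of a generator $c$ of $C$ is $r^{-1}\sum_{i<b}\chi(c)^{-i}$, which is non-zero mod $p$ because $b<r$. So all conjugates of $c$ in $\Gamma/N$ lie in $C$. Conjugation then multiplies the indices $i\in\Z/r\Z$ by units preserving $\{0,\dots,b-1\}$. By Lemma \ref{interval}, $C$ is central in $\Gamma/N$.

\emph{Cases (3) and (4).} We argue for $X(\Gamma,P)$ by induction on $|P|$. Let $U\leq P$ have order $p$, and apply Lemma \ref{tate} with $D=U$ and $N=\ncl(U)$. Since $\widehat H^0(U,\mathfrak M)\neq0$, Mackey's formula for $\Gamma/P$ shows that the normalizer of $U$ in $N$ is $P\cap N$. So $P\cap N$ is self-normalizing in $N$, and it is a quotient of $N$ by Burnside's theorem. As $N$ is generated by elements of order $p$, we get $P\cap N=U$.

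The lattice $e_NX=X(\Gamma/N,P/U)$ is projective over $e_N\fA$. Let $U\leq H\leq P$. By induction, the normalizer of $H$ in $\ncl(H)$ lies in $HN$. An element of $N$ normalizing $H$ also normalizes $U$, so it belongs to $U$. Hence $H$ is self-normalizing in $\ncl(H)$.
\end{proof}

\subsection*{Proof of Theorems \ref{local} and \ref{global}}

By Noether's theorem we may assume that $P\neq1$. If $\cO$ is projective over its associated order, Theorem \ref{list} gives one of the conditions of Theorem \ref{local}. Propositions \ref{model} and \ref{nec} then give one of the conditions of Theorem \ref{global}. Conversely, each of the latter implies that $\cO$ is free, by Propositions \ref{model} and \ref{suff}. This proves Theorem \ref{global}, as well as the same statement for Galois extensions of $\Q_p$.

For an extension of $\Q_p$, the group-theoretic requirements hold automatically. Indeed, $G$ and $P$ are normal in $\Gamma$, and so is every subgroup of $P$ when $P$ is cyclic. Moreover, a Frobenius element acts on $G/P$ by raising to the $p$-th power, so $G/P$ is central in $\Gamma/P$ when $r\mid p-1$. This proves Theorem \ref{local}.\qed

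\section{Consequences}\label{consequences}

\begin{coro}
Let $p$ be odd, let $F/\Q_p$ be Galois, and assume that $\cO_F$ is $\fA_{F/\Q_p}$-free. Then the wild inertia group is cyclic or elementary abelian. Moreover, $\cO_{F'}$ is $\fA_{F'/\Q_p}$-free for every Galois subextension $F'/\Q_p$.
\end{coro}
\begin{proof}
The first assertion is read off from Theorem \ref{local}. Weak ramification passes to Galois subextensions. Conditions (2), (3) and (4) pass to the wildly ramified ones; for (4), note that it says that the first positive upper jump is $\frac{p}{p-1}$.
\end{proof}

\begin{coro}
Let $p$ be odd and let $F/\Q$ be a Galois extension of $p$-power degree. Then $\cO_F$ is locally free over $\fA_{F/\Q}$ if and only if the inertia group at $p$ is normal in $\Gal(F/\Q)$ and is cyclic or elementary abelian.
\end{coro}
\begin{proof}
Only $p$ can be wildly ramified, and $r=1$. By (R2), $G_2=1$ if and only if $G$ is elementary abelian. A proper subgroup of a $p$-group is never self-normalizing, so the group-theoretic conditions of Theorem \ref{global} amount to the normality of $G$.
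\end{proof}

\begin{coro}
Let $\Gal(F/\Q)$ be a non-abelian simple group, and let $p$ be an odd prime that is wildly ramified in $F$. Then $\cO_F$ is locally free at $p$ over $\fA_{F/\Q}$ if and only if $p$ is weakly ramified and its inertia group is strongly $p$-embedded.
\end{coro}
\begin{proof}
By Burnside's theorem, conditions (2) and (3) of Theorem \ref{global} would give a normal $p$-complement.
\end{proof}

For $A_5$, the strongly $3$-embedded and strongly $5$-embedded subgroups are the dihedral ones of orders $6$ and $10$. We thus recover the conditions at $3$ and $5$ found in \cite{Fer}.

A non-abelian Galois extension also carries a canonical non-classical Hopf-Galois structure. Truman \cite{Tru} proved that the ring of integers is free over its associated order in this structure if and only if it is free over its associated order in the group algebra. Hence:

\begin{coro}
Let $p$ be odd and let $F/\Q_p$ be a non-abelian Galois extension. Then $\cO_F$ is free over its associated order in the canonical non-classical Hopf-Galois structure if and only if one of the conditions of Theorem \ref{local} holds.
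\end{coro}

\begin{example}
Let $F=\Q_p(\zeta_{p^n},p^{1/p^m})$ with $1\leq m\leq n$. If $n=1$, then condition (2) of Theorem \ref{local} holds and $\cO_F$ is free. If $n\geq2$, then $P$ is not cyclic and $G_2\neq1$, so $\cO_F$ is not projective over its associated order.
\end{example}

\begin{example}
Let $r>p$ be a multiple of $p-1$ that is prime to $p$. The splitting field of $x^{pr}-p$ over $\Q_p$ has $b=\frac{pr}{p-1}$, so its ring of integers is free over its associated order. The splitting field of $(x^r-p)(x^{p^2}-1)$ has the same ramification index $pr$, but it has cyclic inertia group and $b=r$. Its ring of integers is therefore not projective over its associated order.
\end{example}

\end{document}
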